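# Sharp combination theorems for many-sorted theories, and the lattice of combination properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Przybocki, Toledo and Zohar determined exactly which one-sorted theories can be combined with the classes used in the standard combination methods. We prove a single duality theorem for any finite number of shared sorts. It contains their sharpness theorems for shiny, stably infinite, gentle, $n$-shiny and infinitely decidable theories and for computable spectra. Two of these theorems become false if transferred verbatim to two sorts, and we give correct replacements. We prove sharpness of the shiny and Nelson–Oppen theorems even for infinitely many sorts. We also answer their questions on distributivity and on complete theories for quasi-gentleness. In particular, every countable lattice embeds in the lattice of combination properties.

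## 1. Introduction

A theory is *decidable* if satisfiability of its quantifier-free formulas is decidable. Two theories are *combinable* if their disjoint union is decidable. For a class $X$ of decidable theories, let $G(X)$ be the class of decidable theories combinable with every member of $X$. A pair $(X,Y)$ is *sharp* if $G(X)=Y$ and $G(Y)=X$. The fixed points of $Cl=G\circ G$ form a complete lattice $\mathcal C$, with meet $X\cap Y$ and join $Cl(X\cup Y)$.

### Previous results

Przybocki, Toledo and Zohar [1] introduced this framework. For **one sort** they proved that the following pairs are sharp:

- (all decidable, shiny);
- (stably infinite, stably infinite);
- (computable finite spectra, gentle);
- ($n$-decidable, $n$-shiny);
- (infinitely decidable, smooth with computable spectra);
- (computable spectra, computable spectra);
- (quasi-gentle, co-quasi-gentle), for each free filter.

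They also showed that $\mathcal C$ has height and width at least $2^{\aleph_0}$. They left open the many-sorted case, whether $\mathcal C$ is distributive, and whether the (co-)quasi-gentle classes have the form $Cl(\{T\})$.

Further sharp pairs were found in [2], and two infinite families in [3], including ($S$-decidable, $S$-shiny). These results are also one-sorted, and [3] lists the many-sorted case as work in progress. For several sorts, sufficient conditions for combinability are known [4–7]. I know of no previous many-sorted sharpness theorem, and of no answer to the other two questions.

### New results

1. **Theorem 1** gives a three-parameter family of sharp pairs for any finite number of shared sorts. Its one-sorted case contains the first six pairs above, the $S$-shiny family of [3], and the pair (stably infinite with computable spectra, computable bounded spectra) of [2].
2. **Theorem 2** determines exactly which theories combine with all theories that are stably infinite on a given decidable set of sorts. It allows infinitely many shared sorts.
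3. **Theorem 3** shows that every countable lattice embeds in the one-sorted lattice $\mathcal C$. So $\mathcal C$ satisfies no nontrivial lattice identity. Its cardinality and width are exactly $2^{2^{\aleph_0}}$.
4. **Theorem 4** determines, for every free filter, whether the quasi-gentle and co-quasi-gentle classes have the form $Cl(\{T\})$.

I do not give many-sorted versions of the quasi-gentle pairs or of the remaining pairs in [2, 3].

The method of test theories comes from [1], including tests that depend on a halting time or on the formula being tested.

## 2. Spectra and test theories

Let $\mathbb N^*=\{1,2,\dots\}$. Fix a set $I$ of shared sorts, either $\{1,\dots,k\}$ or $\mathbb N^*$. Signatures are computably presented over a fixed countable pool of symbols and contain the sorts in $I$. In the disjoint union $T\sqcup T'$, everything except these sorts and their equalities is renamed apart.

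Theories may have additional private sorts. Our test theories have none, so all results also hold if private sorts are forbidden. For $k=1$ that is the setting of [1].

Let $K=(\mathbb N^*\cup\{\infty\})^I$, with the compact product topology and the coordinatewise order $\le$. Write $\top$ for its greatest point and $K_{\rm fin}=(\mathbb N^*)^I$.

A *cone* is a subset of $K$ defined by finitely many bounds $p_s\ge n$ with $n$ finite. The clopen sets are the Boolean combinations of cones. Each clopen set $O$ has a finite description and is expressed by a sentence $\sigma_O$ about the sizes of the sorts. Inclusion between clopen sets is decidable.

The *spectrum* $\operatorname{Spec}_T(\varphi)\subseteq K$ of a quantifier-free formula $\varphi$ is the set of tuples of sizes of the shared sorts in countable $T$-models of $\varphi$. Spectra are closed, by compactness and the Löwenheim–Skolem theorem.

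An algorithm is "given a spectrum" by being given the formula. Finite unions of spectra are spectra, effectively. So is the intersection of a spectrum with a cone: add disequalities between fresh variables.

The following is the many-sorted form of Fontaine's lemma [1, 9].

**Lemma 1.** *$T$ and $T'$ are combinable if and only if one can decide whether a given spectrum of $T$ meets a given spectrum of $T'$.*

*Proof.* Let $\varphi,\varphi'$ be formulas of the two theories, and let $\delta$ be an arrangement of their common variables. Then $\varphi\wedge\varphi'\wedge\delta$ is satisfiable in $T\sqcup T'$ exactly when $\operatorname{Spec}_T(\varphi\wedge\delta)$ meets $\operatorname{Spec}_{T'}(\varphi'\wedge\delta)$. In one direction, take the reducts of a countable model. In the other, identify the shared sorts of two models by bijections respecting the common variables.

Formulas with disjoint variables give "only if". Disjunctive normal form, purification and enumeration of arrangements give "if". ∎

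**Lemma 2.** *Let $(Z_i)$ be any family of closed subsets of $K$ with a decidable index set. There is a theory $T[Z_i]$ in which each $Z_i$ is the spectrum of a formula computable from $i$. Every spectrum of $T[Z_i]$ can be effectively written as a finite union of sets $C$ and $Z_i\cap C$, with $C$ a cone.*

*Proof.* Use nullary predicates $\rho_i$. The axioms are $\neg(\rho_i\wedge\rho_j)$ for $i\ne j$, and $\rho_i\to\sigma_O$ for each clopen $O\supseteq Z_i$. Then $\rho_i$ has spectrum $Z_i$.

Put a formula in disjunctive normal form and split it over the arrangements of its variables. Each arrangement defines a cone $C$. Discard the disjuncts with contradictory literals or two different positive predicates. Each remaining disjunct has spectrum $Z_i\cap C$ if $\rho_i$ occurs positively, and $C$ if no predicate does. ∎

Let $h(e)\in\mathbb N^*\cup\{\infty\}$ be the running time of the $e$th Turing machine. The value $\min(h(e),t)$ is computable for finite $t$, but $H=\{e:h(e)<\infty\}$ is undecidable.

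## 3. The duality theorem

In Sections 3 and 4, $I=\{1,\dots,k\}$, so $K$ is countable.

Call $E\subseteq K$ *tame* if it is closed, it is decidable, and one can decide whether it meets a given clopen set. For example, finite unions of products of closed intervals are tame. Given a point outside a tame set, one can compute a clopen neighbourhood of the point that misses the set.

A triple $(R,F,D)$, with $R\subseteq I$ and $F,D\subseteq K$, is *admissible* if:

- $F$ is tame, $\top\in F$, and membership in $F$ does not depend on the coordinates in $R$;
- $D$ is decidable, and $D_\infty=D\setminus K_{\rm fin}$ is tame.

Write $p\preceq q$ if $p\le q$ and $p_s=q_s$ for all $s\in R$. In Sections 3 and 4, *up-set*, *down-set* and *maximal* refer to $\preceq$. The clopen up-sets are the finite unions of sets defined by finite lower bounds on arbitrary sorts and finite upper bounds on sorts in $R$.

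**The class $X(R,F,D)$** consists of the theories whose spectra $Z$ satisfy the following, uniformly in the formula.

- **(X1)** One can decide whether $Z$ meets a given clopen up-set.
- **(X2)** Every maximal point of $Z$ lies in $F$.
- **(X3)** One can decide whether a given point of $D$ lies in $Z$.

For $R=\emptyset$, condition (X1) is just decidability. Condition (X2) generalizes stable infiniteness.

**The class $Y(R,F,D)$** consists of the decidable theories with an algorithm that does the following, given a spectrum $A$ and a point $p\in F$.

- **(Y1)** It decides whether $p\in A$.
- **(Y2)** If $p\notin A$, it outputs a clopen down-set $V\ni p$ such that $A\cap V$ is a finite subset of $D$, together with a complete list of $A\cap V$.
- **(Y3)** If $p\in A\setminus D$, it outputs a clopen set $O\ni p$ with $O\cap F\subseteq A$.

**Theorem 1.** *For every $k\ge1$ and every admissible triple, the pair $\big(X(R,F,D),\,Y(R,F,D)\big)$ is sharp.*

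Before the proof, we work out the principal cases. A decidable theory has *computable spectra* if "$p\in\operatorname{Spec}(\varphi)$" is decidable for $p\in K$. It has *computable finite spectra* if this is decidable for $p\in K_{\rm fin}$. It is *infinitely decidable* if this is decidable for $p=\top$.

**(a) Shiny, $S$-shiny and gentle theories.** Take $R=\emptyset$, $F=K$ and a decidable $D\subseteq K_{\rm fin}$. Then $Y$ consists of the theories whose spectra can be computed in the form
$$(\text{finite subset of }D)\ \cup\ (\text{finite union of cones}).$$
Such a description clearly gives (Y1)–(Y3).

Conversely, each point of $A$ has a computable neighbourhood inside $A$, by (Y3) and because finite points are isolated. By compactness, we can find a finite cover of $K$ by such neighbourhoods and by sets $V_1,\dots,V_m$ from (Y2). Then $A$ is the union of the lists $A\cap V_i$ and the clopen up-set $K\setminus\bigcup_iV_i$.

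For $D=K_{\rm fin}$, this identifies the many-sorted form of gentleness that is dual to computable finite spectra.

For $D=\emptyset$, it says that **a decidable many-sorted theory combines with every decidable theory if and only if it is shiny** with respect to $I$. Here shiny means smooth and stably finite, with computable minimal size tuples. The only nontrivial point in this translation is smoothness at uncountable cardinals. It follows from [8], which proves that a stably finite theory in a countable signature is smooth if finite sorts can always be enlarged to arbitrary finite sizes.

**(b) Nelson–Oppen.** For $(\emptyset,\{\top\},\emptyset)$, both classes consist of the decidable theories that are stably infinite with respect to $I$. For $k=1$, the triple $(\emptyset,\{\top\},K)$ gives the pair from [2] mentioned in the introduction.

**(c) Infinite decidability.** For $(\emptyset,K,\{\top\})$, the class $X$ consists of the infinitely decidable theories. The class $Y$ consists of the theories with computable spectra in which every spectrum is $\{\top\}$ or a finite union of cones.

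Indeed, (Y2) says that $A$ is an up-set. Then (Y3) says that each point of $A\setminus\{\top\}$ lies above a finite point of $A$, which can be found by search.

For $k\ge2$, the theory "sort 1 is infinite" is smooth and has computable spectra, but is not in $Y$. So the one-sorted theorem fails verbatim for two sorts.

**(d) Computable spectra.** For $(\emptyset,K,K)$, the class $X$ consists of the theories with computable spectra. Membership in $Y$ requires in addition that, for $p\notin A$, the set $\{q\in A:q\le p\}$ is finite and can be listed.

For $k=1$ this is automatic. For $k\ge2$ it fails for the theory "sort 1 has one element". So **two many-sorted theories with computable spectra need not be combinable**.

**(e) A symmetric replacement for (d).** For $(I,K,K)$, both classes consist of the theories with uniformly tame spectra. This is the definition of $X$, and $X\subseteq Y$ is immediate.

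For a theory in $Y$, the neighbourhood in (Y2) can be shrunk so that it misses $A$. Hence "$A$ misses a given clopen set" is semidecidable by compactness. Its negation is semidecidable by (Y1), so $Y\subseteq X$.

## 4. Proof of Theorem 1

Write $X$ and $Y$ for the two classes.

### Preliminaries

For $p\in K$ and finite $n$, put
$$N_n(p)=\{q:\ q_s=p_s\text{ if }p_s<\infty,\quad q_s\ge n\text{ if }p_s=\infty\}.$$
These clopen sets form a decreasing neighbourhood base at $p$. Let $U_n(p)$ and $V_n(p)$ be the upward and downward closures of $N_n(p)$. Both are clopen.

Put $U'_n(p)=U_n(p)\setminus N_n(p)$. This consists of the $q\in U_n(p)$ with $q_s>p_s$ for some $s\notin R$, so it is a clopen up-set.

Two facts hold for every closed set $Z$.

- **(M1)** Every point of $Z$ lies below a maximal point of $Z$. To see this, maximize the coordinates outside $R$ one at a time, using compactness.
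- **(M2)** If $p$ is maximal in $Z$, then $Z\cap U'_n(p)=\emptyset$ for all large $n$. Indeed, the compact sets $U'_n(p)$ decrease to $\{q:q\succ p\}$, which misses $Z$.

**Lemma 3.** *Let $(Z_i)$ be a family of closed sets.*

1. *If it satisfies (X1)–(X3) uniformly in $i$, then $T[Z_i]\in X$.*
2. *If it satisfies (Y1)–(Y3) uniformly in $i$, and one can decide whether $Z_i$ meets a given cone, then $T[Z_i]\in Y$.*

*Proof.* The sets $\emptyset$ and $K$ satisfy all the conditions, since the maximal points of $K$ lie in $F$ by admissibility. By Lemma 2, it remains to check preservation under finite unions and under intersection with a cone $C$.

Since $C$ is a clopen up-set, this is immediate except for (Y2). For a union, intersect the two sets $V$. For $A\cap C$, take $V=K\setminus C$ if $p\notin C$, and otherwise keep the set $V$ supplied for $A$. Filter the lists accordingly. ∎

### Step 1: every theory in $X$ combines with every theory in $Y$

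Let $Z$ and $A$ be spectra of theories in $X$ and $Y$ respectively. Let $V_p$ and $O_p$ denote the outputs of (Y2) and (Y3) for $A$. Run two searches in parallel.

*Search (i).* Look for finitely many points $p_i\in F\setminus A$ with $Z\subseteq\bigcup_iV_{p_i}$. This inclusion is decidable by (X1). If the search succeeds, $Z\cap A$ lies in the listed finite subset $\bigcup_i(A\cap V_{p_i})$ of $D$. So (X3) decides whether $Z\cap A$ is empty.

*Search (ii).* Look for $p\in F\cap A$ satisfying one of the following:

- $p\in D\cap Z$;
- $p\notin D$, and for some $n$ we have $N_n(p)\subseteq O_p$, while $Z$ meets $U_n(p)$ and misses $U'_n(p)$.

If the search succeeds, $Z$ meets $A$. This is clear in the first case. In the second, (M1) gives a maximal point of $Z$ in $U_n(p)$. By (X2), that point lies in $N_n(p)\cap F\subseteq A$.

If some maximal point of $Z$ lies in $A$, search (ii) succeeds by (X2) and (M2). Otherwise, by (X2) and (M1), the open sets $V_p$ with $p$ maximal in $Z$ cover $Z$. Then search (i) succeeds by compactness. Lemma 1 now gives combinability.

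### Step 2: $G(Y)\subseteq X$

Let $T\in G(Y)$.

The family of all clopen up-sets $U$ satisfies Lemma 3(2), with $V=K\setminus U$ and $O=U$. Combining $T$ with the resulting theory gives (X1).

The family of singletons $\{d\}$ with $d\in D$ also satisfies Lemma 3(2), with $V=K$. This gives (X3).

Suppose a spectrum $Z$ of $T$ has a maximal point $q\notin F$. Choose $n$ with $N_n(q)\cap F=\emptyset$ and $Z\cap U'_n(q)=\emptyset$. Put
$$A_e=\begin{cases}U'_n(q)\cup\{q\}&\text{if }e\in H,\\ U'_n(q)&\text{otherwise.}\end{cases}$$
Raising the coordinates of $q$ outside $R$ to $\infty$ gives a point of $F\cap U_n(q)\subseteq U'_n(q)$. Hence a cone meets $A_e$ exactly when it meets $U'_n(q)$.

Also $A_e\cap F=U_n(q)\cap F$. So (Y1)–(Y3) hold with $V=K\setminus U_n(q)$ and $O=U_n(q)$, and therefore $T[A_e]\in Y$. But $Z$ meets $A_e$ exactly when $e\in H$, a contradiction. This proves (X2).

### Step 3: $G(X)\subseteq Y$

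Let $T\in G(X)$, and write $A=\operatorname{Spec}_T(\varphi)$. Call a family of closed sets a *test* if it satisfies (X1)–(X3) uniformly. For each test $(Z_i)$, Lemmas 1 and 3 let us decide from $(\varphi,i)$ whether $A$ meets $Z_i$. The index $i$ may itself contain $\varphi$.

**Proof of (Y1).** The singletons $\{p\}$ with $p\in F$ form a test.

**Proof of (Y2).** For $p\in F$, let
$$M_n(p)=\{q\in N_n(p):q_s=p_s\text{ for all }s\notin R\}.$$
This is a product of closed intervals. It lies in $F$ by admissibility, and its downward closure is $V_n(p)$.

Adding one point of $V_n(p)$ to $M_n(p)$ changes neither its maximal points nor the up-sets it meets. So the sets $M_n(p)$, each enlarged by at most one point of $V_n(p)$, form a test whenever $n$ and $p$ are computable from the index and (X3) holds.

Let $p\in F\setminus A$. Using the test $(M_n(p))_{n,p}$, search for $n$ such that $M=M_n(p)$ misses $A$. Such an $n$ exists because $A$ is closed. Put $V=V_n(p)$. The test formed by all the sets $M_n(p)\cup\{q\}$ with $q\in V_n(p)$ then decides membership in $A\cap V$, uniformly in $\varphi$ and $p$.

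Suppose $q\in(A\cap V)\setminus D$. The family equal to $M\cup\{q\}$ for $e\in H$, and to $M$ otherwise, satisfies (X3). It is therefore a test, and it would decide $H$. Hence $A\cap V\subseteq D$.

Fix a computable enumeration $q_1,q_2,\dots$ of $K$ without repetitions. For $1\le j\le\infty$, let $Z_j=M\cup\{q_i\}$, where $i\ge j$ is least with $q_i\in A\cap V$. Let $Z_j=M$ if there is no such $i$.

Whether $q_i\in Z_j$ can be decided from $\varphi$, $p$, $i$ and $\min(j,i+1)$. So the sets $Z_j$, indexed by $(\varphi,p,j)$, form a test. For fixed $\varphi$ and $p$, so do the sets $Z_{h(e)}$.

If $A\cap V$ were infinite, $A$ would meet $Z_{h(e)}$ exactly when $e\in H$. So $A\cap V$ is finite. A search using the first test now finds a finite $j$ with $A\cap Z_j=\emptyset$. Then $A\cap V\subseteq\{q_1,\dots,q_{j-1}\}$, and we can list it.

**Proof of (Y3).** Put $B=F\setminus A$, which is decidable by (Y1). We prove the following by induction on $r\le k$.

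> There is an algorithm that, given $\varphi$ and a point $p\in(F\cap A)\setminus D_\infty$ with at most $r$ infinite coordinates, finds $n$ with $N_n(p)\cap B=\emptyset$.

For $r=0$ we have $N_1(p)=\{p\}$. Now let $p$ have exactly $r\ge1$ infinite coordinates, so that $p\notin D$. Compute $n_0$ with $N_{n_0}(p)\cap D_\infty=\emptyset$. For $m\ge n_0$, consider the clopen *shell*
$$\Delta_m=N_m(p)\setminus N_{m+1}(p).$$
Its points lie outside $D_\infty$ and have fewer than $r$ infinite coordinates.

*We can decide whether $\Delta_m$ meets $B$.* Go through the points $q\in\Delta_m$ in order, stopping if $q\in B$. For $q\notin B$, compute a clopen neighbourhood of $q$ missing $B$. Use tameness of $F$ if $q\notin F$, and the induction hypothesis if $q\in F\cap A$. Stop also if these neighbourhoods cover $\Delta_m$. By compactness, one of the two stopping conditions occurs.

For $n_0\le j\le\infty$, let $z_j$ be the first point of $B$ in the first shell $\Delta_m$ with $m\ge j$ that meets $B$. Let $z_j=p$ if there is no such shell. In both cases $z_j\in F$.

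Given a finite $t\ge n_0$, inspect the shells with $j\le m<t$. We either find $z_j$ or learn that $z_j\in N_t(p)$. This procedure uses $j$ only through $\min(j,t)$. It answers both kinds of query that a test must answer:

- To decide whether $z_j$ lies in a clopen set $U$, choose $t$ such that $N_t(p)$ is contained in $U$ or disjoint from $U$.
- To decide whether $z_j=d$ for $d\in D$, choose $t$ with $d\notin N_t(p)$. This is possible because $p\notin D$.

So the singletons $\{z_j\}$, indexed by $(\varphi,p,j)$, form a test. For fixed $\varphi$ and $p$, so do the singletons $\{z_{\max(n_0,h(e))}\}$.

For finite $j$, we have $z_j\in A$ exactly when $N_j(p)\cap B=\emptyset$. Also $z_\infty=p\in A$. If $z_j\notin A$ for every finite $j$, the second test would decide $H$. So a suitable finite $j$ exists, and the first test finds it.

This completes the induction. The case $r=k$ gives (Y3), and Theorem 1 is proved. ∎

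## 5. Infinitely many sorts and partial stable infiniteness

Now let $I$ be finite or $\mathbb N^*$, and let $S\subseteq I$ be decidable. Put $F_S=\{p:p_s=\infty\text{ for all }s\in S\}$.

Let $\mathrm{SI}_S$ be the class of decidable theories that are stably infinite with respect to $S$. This means that every nonempty spectrum meets $F_S$. Sheng et al. [7] gave sufficient conditions for combinability with such theories.

Let $\mathrm{Sh}_S$ be the class of theories for which, given a spectrum $A$, one can compute a finite union $U$ of cones, with bounds only on sorts outside $S$, such that
$$U\cap F_S\subseteq A\subseteq U.$$
These theories are decidable, since $A$ is empty exactly when $U$ is.

**Theorem 2.** *The pair $(\mathrm{SI}_S,\mathrm{Sh}_S)$ is sharp. In particular, even with infinitely many shared sorts, $G(\mathrm{SI}_I)=\mathrm{SI}_I$, and a decidable theory combines with every decidable theory exactly when its spectra can be computed as finite unions of cones.*

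*Proof.* **Combinability.** Let $Z$ be a spectrum of a theory in $\mathrm{SI}_S$, and let $A,U$ be as above. The set $Z\cap U$ is a spectrum, so if it is nonempty it meets $F_S$. Thus $Z$ meets $A$ exactly when it meets $U$, which is decidable.

**Proof that $G(\mathrm{Sh}_S)\subseteq\mathrm{SI}_S$.** Suppose a nonempty spectrum $Z$ misses $F_S$. By compactness it misses a cone $C$ with bounds only on sorts in $S$. Let $A_e=K$ for $e\in H$, and $A_e=C$ otherwise.

Then $T[A_e]\in\mathrm{Sh}_S$: for a cone $C'$ or a set $A_e\cap C'$, obtain $U$ by deleting the bounds on $S$ from $C'$. But $Z$ meets $A_e$ exactly when $e\in H$.

**Proof that $G(\mathrm{SI}_S)\subseteq\mathrm{Sh}_S$.** Let $A$ be a spectrum of $T\in G(\mathrm{SI}_S)$. Here a *test* is a family of closed sets $Z_i$ such that every point of $Z_i$ is below a point of $Z_i\cap F_S$, and one can decide whether $Z_i$ meets a given cone. For a test, $T[Z_i]\in\mathrm{SI}_S$, so we can decide whether $A$ meets $Z_i$.

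Call $p\in F_S$ *large* if all but finitely many of its coordinates are $\infty$. Call it *small* if its coordinates outside $S$ are finite and all but finitely many of them equal 1. Both kinds of point have finite descriptions. Singleton tests decide their membership in $A$, uniformly.

We first show:
$$\text{if }a\in A\text{ and }a\le b\in F_S,\text{ then }b\in A.\tag{1}$$
Suppose $b\notin A$. Since $A$ is closed, we may raise $b$ to a large point outside $A$. The test equal to $\{a,b\}$ for $e\in H$, and to $\{b\}$ otherwise, would decide $H$. This proves (1).

Next let $B=F_S\setminus A$. For finite $j$, let $B_j$ be the finite set of small $p\in B$ such that, for all $s\notin S$, we have $p_s\le j$, with $p_s=1$ if $s>j$. Let $B_\infty$ be the closure of $B$.

For a cone $C$, the least point $c$ of $C\cap F_S$ is small. By (1), $C$ meets $B_j$ exactly when $c\in B_j$. Since $C$ is open, it meets $B_\infty$ exactly when $c\in B$. Hence $(B_{h(e)})_e$ is a test.

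The set $A$ misses $B_j$ for every finite $j$. It must therefore miss $B_\infty$, or this test would decide $H$. Thus $A\cap F_S$ is open in $F_S$. Each of its points is a limit of small points below it, and hence lies above a small point of $A$. By compactness, $A\cap F_S$ is covered by finitely many cones
$$\{p:p_s\ge c_s\text{ for all }s\notin S\},\qquad c\in A\text{ small}.$$

We can recognize such a cover, as in the Valk–Jantzen algorithm [10]. If $U$ is a finite union of these cones, then $K\setminus U$ is the downward closure of a computable finite set of large points. By (1), $U$ covers $A\cap F_S$ exactly when none of those points lies in $A$.

So a search finds a cover $U$. By (1), it satisfies $U\cap F_S\subseteq A\subseteq U$. ∎

## 6. The lattice of combination properties

From now on $k=1$. Write $\mathrm{SI}$ and $\mathrm{CS}$ for the decidable theories that are stably infinite, respectively have computable spectra. Both classes are closed under $Cl$, by [1] or by Theorem 1.

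**Theorem 3.**

1. *Every countable lattice is isomorphic to a sublattice of $\mathcal C$. In particular, $\mathcal C$ is neither distributive nor modular.*
2. *$\mathcal C$ and the power set of $\mathbb R$ order-embed in each other. Hence the cardinality and width of $\mathcal C$ are $2^{2^{\aleph_0}}$.*

A *periodic set* is a union of residue classes in $\mathbb N^*$ for some modulus. A *system* is a family of nonempty periodic sets that has $\mathbb N^*$ as a member. For a periodic set $P$, a point $p\in P$ and $r\ge1$, put
$$Q(P,p,r)=\{p\}\cup\{n\in P:n\ge p+r\}\cup\{\infty\}.$$

For a finite system $\mathcal A_0$, call a theory *$(\mathcal A_0,r)$-built* if, for every spectrum $A$ and finite $p\in A$, there is $P\in\mathcal A_0$ with $p\in P$ and $Q(P,p,r)\subseteq A$. We call $P$ a *witness* for $p$.

For a system $\mathcal A$, let $W(\mathcal A)$ consist of the theories in $\mathrm{SI}\cap\mathrm{CS}$ that are $(\mathcal A_0,r)$-built for some finite system $\mathcal A_0\subseteq\mathcal A$ and some $r$.

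Let $T_\infty=T[\{\infty\}]$. Let $T_{P,r}$ be the theory given by Lemma 2 for the family $(Q(P,p,r))_{p\in P}$. Put
$$\Gamma(\mathcal A)=\{T_\infty\}\cup\{T_{P,r}:P\in\mathcal A,\ r\ge1\}.$$

**Lemma 4.** *For every system $\mathcal A$, we have $W(\mathcal A)=Cl(\Gamma(\mathcal A))$.*

*Proof.* Let $T\in W(\mathcal A)$ be $(\mathcal A_0,r)$-built, and let $T'\in G(\Gamma(\mathcal A))$. Take spectra $A$ of $T$ and $Z$ of $T'$. We may assume $A\ne\emptyset$, so $\infty\in A$.

Using $T_\infty$, decide whether $\infty\in Z$. If so, the spectra meet. If not, compute a finite $m$ with $Z\subseteq[1,m]$. For each $p\in A\cap[1,m]$, find $P\in\mathcal A_0$ containing $p$ with $Q(P,p,r)\cap[1,m]\subseteq A$. Then $Z$ meets $A$ exactly when it meets one of these sets $Q(P,p,r)$. This is decidable using the finitely many theories $T_{P,r}$ with $P\in\mathcal A_0$. So $T\in Cl(\Gamma(\mathcal A))$.

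Conversely, let $T\in Cl(\Gamma(\mathcal A))$. Then $T\in\mathrm{SI}\cap\mathrm{CS}$, since that closed class contains $\Gamma(\mathcal A)$. Suppose $T\notin W(\mathcal A)$. Write $\mathcal A$ as the union of finite systems $\mathcal A_1\subseteq\mathcal A_2\subseteq\cdots$.

For each triple $t=(\varphi,p,m)$ with $p\le m<\infty$ and $p\in\operatorname{Spec}_T(\varphi)$, define the computable finite sets
$$Z_t^-=[p,m]\setminus\operatorname{Spec}_T(\varphi),\qquad Z_t^+=Z_t^-\cup\{p\}.$$
The theory $T$ is stably infinite and is not $(\mathcal A_e,e)$-built. So there is a triple $t_e=(\varphi_e,p_e,m_e)$ such that
$$Z^-_{t_e}\text{ meets }Q(P,p_e,e)\quad\text{whenever }p_e\in P\in\mathcal A_e.\tag{2}$$
By increasing the $m_e$, we may take these triples to be distinct.

Fix any $J\subseteq\mathbb N^*$. Put $Z_t=Z_t^-$ if $t\in\{t_e:e\in J\}$, and $Z_t=Z_t^+$ otherwise. By (2) with $P=\mathbb N^*$, the sets $Z_t$ and $Z_t^+$ have the same finite maximum. So $T[Z_t]$ is decidable and combinable with $T_\infty$.

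It is also combinable with each $T_{P,r}\in\Gamma(\mathcal A)$. We must decide whether $Z_t$ meets $E=Q(P,p',r)\cap C$, where $C$ is a cone. Take $e\ge r$ with $P\in\mathcal A_e$. If $p_e\in E$, then $p_e\in P$ and $Q(P,p_e,e)\subseteq E$, so $E$ meets $Z^-_{t_e}$ by (2).

Thus, outside a fixed finite set of indices $t$, the answer for $Z_t$ is the computable answer for $Z_t^+$. The finitely many exceptional sets can be stored in the algorithm.

Therefore $T[Z_t]\in G(\Gamma(\mathcal A))$, and so it is combinable with $T$. It follows that
$$\{t=(\varphi,p,m):Z_t\cap\operatorname{Spec}_T(\varphi)=\emptyset\}=\{t_e:e\in J\}$$
is decidable for every $J$. This is impossible, since there are uncountably many $J$. ∎

**Lemma 5.** *$W$ is a lattice embedding from the lattice of systems closed under binary unions into $\mathcal C$.*

*Proof.* **Joins.** If $P\cup P'$ is a witness for $p$, then so is whichever of $P,P'$ contains $p$. Hence $W(\mathcal A\vee\mathcal B)=W(\mathcal A\cup\mathcal B)$. By Lemma 4, this equals $W(\mathcal A)\vee W(\mathcal B)$.

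For the rest we use one observation. Let $A$ be a spectrum of a $(\mathcal B_0,r)$-built theory, where $\mathcal B_0$ is closed under unions. Let $\pi$ be a common period of a nonempty periodic set $P$ and the members of $\mathcal B_0$.

> $(*)$ If $P\cap[n,\infty)\subseteq A$, then some $P'\in\mathcal B_0$ satisfies $P\subseteq P'$ and $P'\cap[n+\pi+r,\infty)\subseteq A$.

Indeed, let $P'$ be the union of witnesses for the points of $P\cap[n,n+\pi)$.

**Injectivity.** If $P\in\mathcal A$, then $T_{P,1}\in W(\mathcal A)$, and $P\cup\{\infty\}$ is one of its spectra. If also $T_{P,1}\in W(\mathcal B)$, then $(*)$ gives $P'\in\mathcal B$ that contains $P$ and is eventually contained in $P$. By periodicity, $P=P'\in\mathcal B$.

**Meets.** Clearly $W(\mathcal A\cap\mathcal B)\subseteq W(\mathcal A)\cap W(\mathcal B)$. Let $T$ belong to the right side. Choose finite union-closed systems $\mathcal A_0\subseteq\mathcal A$ and $\mathcal B_0\subseteq\mathcal B$ for which $T$ is built with the same $r$. Let $\pi$ be a common period of their members.

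Given a finite point $p$ of a spectrum $A$, start with a witness $P_1\in\mathcal A_0$. Apply $(*)$ alternately to $\mathcal B_0$ and $\mathcal A_0$, obtaining
$$P_1\subseteq P_2\subseteq\dots\subseteq P_{\pi+1}.$$
Each set contains between 1 and $\pi$ residue classes modulo $\pi$, so $P_i=P_{i+1}$ for some $i$. This set belongs to $\mathcal A_0\cap\mathcal B_0$ and satisfies $Q(P_i,p,r')\subseteq A$, where $r'=r+\pi(\pi+r)$. Since $r'$ is independent of $A$ and $p$, we get $T\in W(\mathcal A\cap\mathcal B)$. ∎

The next lemma is a countable, periodic version of Repnitskii's theorem that every lattice embeds in a lattice of subsemilattices [11].

**Lemma 6.** *Every countable lattice $L$ embeds in the lattice of systems closed under binary unions.*

*Proof.* Adjoin bounds $0,1$ to $L$. We build a union-closed family $\mathcal S$ of periodic sets of even numbers, and a map $\nu:\mathcal S\to L$ with
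$$\nu(u\cup v)\le\nu(u)\vee\nu(v).\tag{3}$$
Start with $\mathcal S=\{\emptyset,2\mathbb N^*\}$, with values $0$ and $1$ respectively.

Suppose the current finite family has common period $\pi$. Let $w$ be a nonempty member with $\nu(w)\le x\vee y$. Split $w$ into $w'$ and $w''$ according to the parity of $\lfloor n/\pi\rfloor$. For each old member $u$ with $w\not\subseteq u$, add the sets $u\cup w'$ and $u\cup w''$, with values
$$\nu(u\cup w')=\nu(u)\vee x,\qquad \nu(u\cup w'')=\nu(u)\vee y.$$

These sets are new and pairwise distinct. Indeed, $u$ is recovered as the union of the full residue classes modulo $\pi$ in the set, and the remaining half-classes identify $w'$ or $w''$.

If $w\subseteq u$, the two displayed formulas hold with $\le$ in place of equality. A union of two members has the form $u\cup v$, $u\cup v\cup w'$, $u\cup v\cup w''$ or $u\cup v\cup w$, with $u,v$ old. So the family remains union-closed and (3) is preserved. The last case uses $\nu(w)\le x\vee y$.

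Taking $u=\emptyset$ shows that $w=w'\cup w''$ with $\nu(w')=x$ and $\nu(w'')=y$. Repeat the construction so that every eligible triple $(w,x,y)$ is eventually treated. The triples $(2\mathbb N^*,x,1)$ make $\nu$ surjective.

Put
$$\mathcal A_x=\{u\in\mathcal S:u\ne\emptyset,\ \nu(u)\le x\}\cup\{\mathbb N^*\}.$$
This system is union-closed by (3). The map $x\mapsto\mathcal A_x$ preserves meets by definition, and joins by the splitting step. It is injective because $\nu$ is surjective. ∎

*Proof of Theorem 3.* Part 1 follows from Lemmas 5 and 6.

For part 2, there are at most continuum many theories, so $\mathcal C$ order-embeds in the power set of $\mathbb R$.

Conversely, take infinite sets $E_x$ of odd numbers, for $x\in\mathbb R$, with pairwise finite intersections. After discarding countably many and reindexing, we may assume that all are undecidable. Let $T_x=T[E_x\cup\{\infty\}]$. Let $T'_y$ be the theory of the family
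$$Z^y_n=\{2n\}\cup(\{2n-1\}\cap E_y),\qquad n\ge1.$$
These theories are decidable, because the maxima of the defining sets are computable. Moreover,
$$Z_n^y\cap(E_x\cup\{\infty\})=\{2n-1\}\cap E_x\cap E_y.$$
So $T_x$ and $T'_y$ are combinable exactly when $x\ne y$.

Consequently, for $J\subseteq\mathbb R$, we have $T_x\in Cl(\{T_y:y\in J\})$ exactly when $x\in J$. Thus $J\mapsto Cl(\{T_y:y\in J\})$ is an order embedding. Finally, the power set of $\mathbb R$ has an antichain of size $2^{2^{\aleph_0}}$. ∎

## 7. Complete theories for quasi-gentleness

Let $\mathfrak F$ be a free filter on $\mathbb N^*$. The class $\mathrm{QG}_{\mathfrak F}$ consists of the decidable theories with computable finite spectra such that $A\cap\mathbb N^*\in\mathfrak F$ for every spectrum $A$ containing $\infty$. The class $\mathrm{coQG}_{\mathfrak F}$ is defined in the same way, with the condition $\mathbb N^*\setminus A\notin\mathfrak F$.

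These two classes form a sharp pair [1, §5.4]. Following [1], a theory $T$ is *complete* for a class if that class equals $Cl(\{T\})$.

Call a sequence $(B_i)$ of subsets of $\mathbb N^*$ *effective* if both "$n\in B_i$" and "$B_i$ has an element $\ge n$" are decidable in $(i,n)$.

**Theorem 4.**

1. *$\mathrm{coQG}_{\mathfrak F}$ never has a complete theory.*
2. *$\mathrm{QG}_{\mathfrak F}$ has a complete theory if and only if there is an effective sequence $(B_i)$ such that every infinite $B_i$ belongs to $\mathfrak F$, and every decidable member of $\mathfrak F$ contains an infinite $B_i$.*

*In particular, $\mathrm{QG}_{\mathfrak F}$ has a complete theory for the cofinite filter, but not for any ultrafilter.*

*Proof.* Let $T$ belong to either class, and put $B_\varphi=\operatorname{Spec}_T(\varphi)\cap\mathbb N^*$. This sequence is effective. A spectrum contains $\infty$ exactly when its $B_\varphi$ is infinite. For a decidable set $S\subseteq\mathbb N^*$, write $T_S=T[S\cup\{\infty\}]$.

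> $(\dagger)$ If $S$ meets every infinite $B_\varphi$, then $T_S$ is combinable with $T$.

Indeed, it suffices to decide whether $\operatorname{Spec}_T(\varphi)$ meets $S\cup\{\infty\}$. Search in parallel for a point of $B_\varphi\cap S$ and for a finite bound on the spectrum. One search succeeds, and either outcome settles the question.

**Part 1.** Suppose $T$ is complete for $\mathrm{coQG}_{\mathfrak F}$. List the requirements "$B_\varphi$ contains a number of colour $c$", for all $\varphi$ and $c\in\{0,1\}$.

Colour $n=1,2,\dots$ in turn. Among the first $n$ requirements, satisfy the first unsatisfied one with $n\in B_\varphi$. If there is none, use colour 0. Every requirement with $B_\varphi$ infinite is eventually satisfied.

Both colour classes $S$ are decidable. By $(\dagger)$, both satisfy $T_S\in G(\{T\})=\mathrm{QG}_{\mathfrak F}$. So $\mathfrak F$ contains two disjoint sets, a contradiction.

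**Part 2.** Suppose $T$ is complete for $\mathrm{QG}_{\mathfrak F}$. Every infinite $B_\varphi$ lies in $\mathfrak F$. Let $E\in\mathfrak F$ be decidable, and put $S=\mathbb N^*\setminus E$. Then $T_S\notin\mathrm{coQG}_{\mathfrak F}=G(\{T\})$. By $(\dagger)$, some infinite $B_\varphi$ is contained in $E$. So $(B_\varphi)$ is the required sequence.

Conversely, suppose $(B_i)$ is given. Apply Lemma 2 to all the finite singletons together with the closures $Z_{i,e}$ of the sets $\{n\in B_i:n\le h(e)\}$. Call the resulting theory $T$.

The set $Z_{i,e}$ meets the cone $[a,\infty]$ exactly when $B_i$ has an element $\ge a$ and the least such element is at most $h(e)$. So $T$ is decidable. It has computable finite spectra, and each spectrum containing $\infty$ contains a tail of a member of $\mathfrak F$. Thus $T\in\mathrm{QG}_{\mathfrak F}$, and $\mathrm{coQG}_{\mathfrak F}\subseteq G(\{T\})$.

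Let $T'\in G(\{T\})$. The singletons show that $T'$ has computable finite spectra. Suppose a spectrum $A$ of $T'$ contains $\infty$ and has $\mathbb N^*\setminus A\in\mathfrak F$. This complement is decidable, so it contains an infinite $B_i$. Then $A$ meets $Z_{i,e}$ exactly when $e\notin H$, a contradiction.

Hence $G(\{T\})=\mathrm{coQG}_{\mathfrak F}$, and so $Cl(\{T\})=\mathrm{QG}_{\mathfrak F}$.

For the cofinite filter, take $B_i=[i,\infty)$. For an ultrafilter the two classes coincide, so part 1 applies. ∎
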